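\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{\textbf{Asymptotic Analysis of the Individual Bands of the
Periodic Schr\"odinger Operator}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotics of the $n$-th band function and of the $n$-th Bloch
function of $-\Delta+q(x)$, with smooth periodic $q$, in any dimension
$d\geq2$ and for any lattice. The formulas hold for every large $n$, outside
a set of quasimomenta whose measure is a negative power of $n$. On the scale
of the Brillouin zone the band function is a constant plus an explicit Bessel
series that does not depend on $q$. On the smallest scale it is a simple
non-resonance eigenvalue, and its Bloch function is close to a plane wave.
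The least distance between two consecutive band functions decays faster than
any power of $n$.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a lattice in $\mathbb{R}^d$, $d\geq2$, and let $q$ be a real
$\Omega$-periodic function of class $C^\infty$. We study the operator
\begin{equation}
L(q)=-\Delta+q(x),\qquad q(x)=\sum_{\gamma\in\Gamma}q_\gamma e^{i(\gamma,x)},
\tag{1}
\end{equation}
where $\Gamma$ is the dual lattice. After a dilation and a shift of the energy
we may assume that $F^\star=\mathbb{R}^d/\Gamma$ has measure $1$ and that
$q_0=0$. For $t\in F^\star$ let $L_t$ be the Floquet operator with
quasimomentum $t$. We normalize the scalar product so that the plane waves
$e_\xi=e^{i(\xi,x)}$, $\xi\in\Gamma+t$, form an orthonormal basis. The
eigenvalues $\Lambda_1(t)\leq\Lambda_2(t)\leq\dots$ of $L_t$ are the band
functions, and the normalized eigenfunctions $\Psi_{n,t}$ are the Bloch
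functions. Put
\[
N(E,t)=|\{n:\Lambda_n(t)\leq E\}|,\qquad
\overline N(E)=\int_{F^\star}N(E,t)\,dt .
\]

The paper has four sections. In this one we describe the results, the scheme
of the proofs and the earlier work.

For $d=1$ the asymptotics of $\Lambda_n(t)$ as $n\to\infty$ is classical. For
$d\geq2$ the known formulas, in particular those of Veliev [16], are of another
kind. They start from a momentum $\xi$ outside a resonance set, and they
produce an eigenvalue close to $|\xi|^2$ with an eigenfunction close to
$e_\xi$. The number of this eigenvalue is not known. Moreover, the excluded
momenta of length at most $\rho$ fill a volume that grows like a power of
$\rho$, while one band accounts for volume $1$. So these formulas allow
infinitely many bands to consist entirely of excluded states, and they say
nothing about a band with a prescribed number. Our aim is to describe each
band.

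Let $b_d$ be the volume of the unit ball, let $\nu(E)=\frac d2b_dE^{d/2-1}$ be
the free density of states, and let
\begin{equation}
P(r,t)=|\{\xi\in\Gamma+t:|\xi|\leq r\}|-b_dr^d
=\sum_{\omega\in\Omega\setminus\{0\}}
\Big(\frac{2\pi r}{|\omega|}\Big)^{d/2}J_{d/2}(r|\omega|)e^{i(\omega,t)} .
\tag{2}
\end{equation}
The series converges in $L_2(F^\star)$. Given $n$, define $\rho$ by
$b_d\rho^d=n$ and choose $E_n$ with $\overline N(E_n)=n$. We prove that the
following statements hold for \emph{every} large $n$. In (a)--(c) the point $t$
lies outside a set of measure $O(\rho^{-\kappa})$, where $\kappa>0$ does not
depend on $n$.

(a) The band function has the universal shape
\begin{equation}
\Lambda_n(t)=E_n-\frac{P(\rho,t)}{\nu(\rho^2)}
+O\big(\rho^{\frac{3-d}{2}-\frac1{12}}\big)
\tag{3}
\end{equation}
(Theorem 2). The second term has size $\rho^{(3-d)/2}$, up to an arbitrarily
small power of $\rho$ when $d\equiv1\pmod 4$. It does not depend on $q$,
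although for $d\geq4$ it is much smaller than $q$.

(b) For each $\delta>0$ there is a function $h_n$ with Lipschitz constant
$o(\rho)$ such that
\begin{equation}
|\Lambda_n(t)-h_n(t)|\leq\rho^{2-d+\delta}
\tag{4}
\end{equation}
(Theorem 3; here $\kappa$ depends on $\delta$). Note that $\rho^{2-d}$ is the
order of the mean distance between eigenvalues.

(c) The eigenvalue $\Lambda_n(t)$ is simple, and for some $\xi\in\Gamma+t$
\begin{equation}
\begin{gathered}
\Lambda_n(t)=|\xi|^2+O(\rho^{-1/2}),\qquad
\nabla\Lambda_n(t)=2\xi+O(\rho^{-1/2}),\\
\|\Psi_{n,t}-e_\xi\|=O(\rho^{-1/2}),
\end{gathered}
\tag{5}
\end{equation}
for a suitable choice of the phase of $\Psi_{n,t}$. The non-resonance formulas
of arbitrary order hold as well (Theorem 4).

(d) For every $M$,
\begin{equation}
\min_{t\in F^\star}\big(\Lambda_{n+1}(t)-\Lambda_n(t)\big)=O(n^{-M})
\tag{6}
\end{equation}
(Theorem 5). This is a multidimensional counterpart of the rapid decay of the
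gaps of Hill's operator. It is not a consequence of the overlap of the bands,
which compares $\Lambda_n$ and $\Lambda_{n+1}$ at different quasimomenta.

The proofs consist of three steps.

Step 1 (Section 2). Up to an error smaller than any power of $\rho$, the
evolution of $e_\xi$ is governed by a small matrix, whether or not $\xi$ is
resonant. We split $N(E,t)$ into pieces according to the energy scale and the
direction of $\xi$. Different directions give almost orthogonal functions of
$t$. This yields an asymptotic formula for $N(E,t)$ (Theorem 1).

Step 2 (Section 3). Formula (3) follows by solving $N(E,t)=n$. To prove (4) we
follow the graph of $\Lambda_n$ down to the scale of the distance between
eigenvalues. At the energy $\rho^2$ all the local eigenvalues have slope about
$2\rho$, so they cross a graph of small slope transversally. This allows us to
use the orthogonality along such a graph. The orthogonality in turn shows that
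$\Lambda_n$ is close to a graph of small slope on the next scale.

Step 3 (Section 4). The resonance eigenvalues cross the graph of $h_n$
transversally, so they are near it for few $t$. By (4) they are then near
$\Lambda_n$ for few $t$. This gives (5) and (6).

The non-resonance formulas and the simple sets are due to Veliev (see [16,17]
and the references there). For $d=2,3$ see also Feldman, Kn\"orrer and
Trubowitz [7] and Karpeshina [9]. Parnovski [11] described all large
eigenvalues in terms of momenta, and proved the Bethe--Sommerfeld conjecture
for smooth potentials and arbitrary lattices. He points out that it is very
difficult to arrange even the free eigenvalues in increasing order. Expansions
of all eigenvalues, again indexed by momenta, are given by Bambusi, Langella
and Montalto [1]. The complete expansion of $\overline N(E)$, which determines
that of $E_n$, was found by Parnovski and Shterenberg [12]. For $q=0$ the
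$n$-th band corresponds to the $n$-th Brillouin zone; see [6] for its geometry.

The comparison of $N(E,t)$ with the lattice remainder (2) goes back to
Dahlberg and Trubowitz [5] and Skriganov [15]. It was developed by Helffer and
Mohamed [8] and by Parnovski and Sobolev [13,14], and it gave the conjecture for
arbitrary lattices when $d\leq4$. These are the closest predecessors of
Theorem 1. The mean square of (2) was computed by Kendall [10]. Lemma 1 is
Bourgain's lemma on chains of lattice points [3], extended to arbitrary
lattices by Berti and Maspero [2]; we include its proof. Lemma 2 is a form of
the reduction to finite matrices used in [11,16], and Lemma 3 is a version,
along a graph, of the volume estimates of those papers. The use of almost
orthogonal sectors is borrowed from harmonic analysis (see [4]). To our
knowledge, Theorem 1 for $d\geq5$, formula (3) for $d\geq5$, and Theorems 3--5
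in all dimensions are new.

We do not weaken the smoothness assumptions of [16], and we do not settle the
Bethe--Sommerfeld conjecture for bounded potentials in high dimensions. Formulas
(3)--(5) hold in measure and are not claimed for all $t$.

Throughout, $\rho$ is a large parameter, $I=[\rho^2/2,2\rho^2]$, and
$R=\rho^\varepsilon$, where $0<\varepsilon<1/20$ is fixed. The measure of a set
$X$ is $\mu(X)$, and the number of elements of a finite set $X$ is $|X|$.
Positive constants $c,C$ do not depend on $\rho$. A quantity is
\emph{negligible} if it is $O(\rho^{-M})$ for every $M$, uniformly in the other
variables. We write $X\preceq Y$ if $X\leq CR^{C_d}Y$, where $C_d$ depends only
on $d$.

\section{Asymptotic Formulae for the Counting Function}

For $\xi\in\Gamma+t$ let $A(\xi)$ be the compression of $L_t$ to the span of
the waves $e_{\xi+\gamma}$, $\gamma\in\Gamma$, $|\gamma|\leq R$. It is the
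matrix
\[
\big(|\xi+\gamma|^2\delta_{\gamma\gamma'}+q_{\gamma-\gamma'}\big)
_{|\gamma|,|\gamma'|\leq R},
\]
and it is defined for all $\xi\in\mathbb{R}^d$. Denote its $O(R^d)$
eigenvalues, in increasing order, by $\lambda_j(\xi)$. The matrix
$A(\xi)-|\xi|^2$ is affine in $\xi$. By the min-max principle,
\begin{equation}
\lambda_j(\xi)-|\xi|^2\ \text{ is }O(R|\xi|+R^2)
\text{ and has Lipschitz constant at most }2R.
\tag{7}
\end{equation}

\begin{lemma}
There is $C_0$ such that the following holds for large $B$ and all $t,E$. If
$\xi_0,\dots,\xi_m$ are distinct points of $\Gamma+t$ with
$|\xi_{j+1}-\xi_j|\leq B$ and $||\xi_j|^2-E|\leq B$, then $m\leq B^{C_0}$.
\end{lemma}

\begin{proof}
We find by induction a bound $m_r$, polynomial in $B$, for chains whose steps
span a space of dimension at most $r$. Take $m_0=0$. Suppose that the steps
span a space $H$ of dimension $r$ and that $m>m_{r-1}$.

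Each $\xi_j$ lies in a subchain with $m_{r-1}+1$ steps, and these steps span
$H$. Hence there are independent vectors $\gamma_1,\dots,\gamma_r\in\Gamma\cap
H$, of length at most $D=(m_{r-1}+1)B$, such that the points $\xi_j+\gamma_i$
belong to the chain. Then $|2(\xi_j,\gamma_i)|\leq2B+D^2$. The volume of a
parallelepiped spanned by independent lattice vectors is bounded below. So, by
Cramer's rule, the projection of $\xi_j$ to $H$ is $O(D^{r+1})$. All the
$\xi_j$ have the same projection to $H^\perp$. Therefore $m=O(D^{d(r+1)})$.
\end{proof}

\begin{lemma}
Fix $M_0$. If $\xi\in\Gamma+t$, $|\xi|\leq4\rho$ and $|\tau|\leq\rho^{M_0}$,
then $\|e^{i\tau L_t}e_\xi-e^{i\tau A(\xi)}e_\xi\|$ is negligible.
\end{lemma}

\begin{proof}
Put $A=A(\xi)$ and $\eta=\rho^{-M_0}$, and let $\Pi$ be the projection onto the
space of $A$. Let $\Sigma$ be the convex hull of the spectrum of $A$, and let
$\operatorname{dist}(z,\Sigma)=\eta$. Fix an integer $m$ and put
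\[
K=R^{1/(2C_0+2)},\qquad
S=\{y\in\Gamma+t:||y|^2-\operatorname{Re}z|\leq K\}.
\]
Let $Y$ consist of $\xi$ and of all points that can be reached from $\xi$ by
steps of length at most $(m+2)K$ ending in $S$. Let $U$ be the set of points of
$\Gamma+t$ within distance $(m+1)K$ of $Y$. Then $U\setminus Y$ does not meet
$S$. By Lemma 1, $U$ lies within distance $R$ of $\xi$.

Let $A_U$ be the compression of $A$ to $U$, and let $u=(A_U-z)^{-1}e_\xi$. Then
$\|u\|\leq1/\eta$. Let $u_j$ be the part of $u$ at distance greater than $jK$
from $Y$. At the points $y\in U\setminus Y$ the equation for $u$ reads
$(|y|^2-z)u(y)=-(qu)(y)$, and $||y|^2-z|>K$. The sum
$\sum_{|\gamma|>K}|q_\gamma|$ is negligible. Hence, up to negligible terms,
$K\|u_j\|\leq C\|u_{j-1}\|$ for $1\leq j\leq m$.

The vector $r=(L_t-z)u-e_\xi$ is the part of $qu$ outside $U$. So
$\|r\|=O(K^{-m}\eta^{-1})$. Since $(A-z)^{-1}e_\xi=u-(A-z)^{-1}\Pi r$, we get
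\[
\|(1-\Pi)q(A-z)^{-1}e_\xi\|=O(K^{-m}\eta^{-2}).
\]
As $m$ is arbitrary, this norm is negligible. Cauchy's formula on the curve
$\operatorname{dist}(z,\Sigma)=\eta$ shows that $(1-\Pi)qe^{isA}e_\xi$ is
negligible for $|s|\leq1/\eta$. It remains to apply Duhamel's formula.
\end{proof}

Let $f(\lambda)=g((E-\lambda)/W)$, where $g$ is a fixed Schwartz function,
$|E|\leq2\rho^2$, and $\rho^{-C}\leq W\leq\rho^{3/2}$. Lemma 2 and the Fourier
inversion formula show that
\begin{equation}
\|f(L_t)e_\xi-f(A(\xi))e_\xi\|\ \text{ is negligible for }|\xi|\leq4\rho .
\tag{8}
\end{equation}
For $|\xi|>4\rho$ both vectors are $O(|\xi|^{-M})$ for every $M$. This follows
from (7) and from $\|(L_t-|\xi|^2)^me_\xi\|\leq C_m|\xi|^m$. Thus, up to a
negligible error,
\begin{equation}
\operatorname{tr}f(L_t)=\sum_{\xi\in\Gamma+t}(f(A(\xi))e_\xi,e_\xi).
\tag{9}
\end{equation}

Call a $\Gamma$-periodic function $h$ \emph{admissible} if it takes values in
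$I$ and has Lipschitz constant at most $\rho/10$.

\begin{lemma}
Let $h$ be admissible, let $0<T\leq\rho R^3$, and let
$X_j=\{\xi\in\mathbb{R}^d:|\lambda_j(\xi)-h(\xi)|\leq T\}$. Then:

$(a)$ $\mu(X_j)=O(T\rho^{d-2})$.

$(b)$ $\mu(X_j\cap(X_{j'}-\gamma))=O(T^2\rho^{d-3}|\gamma|^{-1})$ for
$\gamma\in\Gamma$ with $R^4\leq|\gamma|\leq\rho/R$.

$(c)$ For $\gamma\in\Gamma$ with $0<|\gamma|\leq R^2$, the part of $X_j$ on
which $||\xi+\gamma|^2-|\xi|^2|\leq\rho^{1/2}$ has measure
$O(T\rho^{d-5/2})$.
\end{lemma}

\begin{proof}
By (7) each of these sets lies in the shell $\rho/2\leq|\xi|\leq2\rho$. Cover
it by $O(1)$ balls of radius $\rho/100$ whose centers $\xi_0$ belong to it. In
such a ball $f_1=\lambda_j-h$ differs from $2(\xi_0,\xi)$ by a function with
Lipschitz constant at most $\rho/8$. So, within the ball, $X_j$ meets each line
parallel to $\xi_0$ in a set of length $O(T/\rho)$. This gives $(a)$.

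For $(b)$ put $f_2(\xi)=\lambda_{j'}(\xi+\gamma)-\lambda_j(\xi)$. This function
differs from $2(\gamma,\xi)$ by a function with Lipschitz constant
$4R=o(|\gamma|)$. Since $h$ is periodic, $|f_2|\leq2T$ on our set. In
particular,
\[
(\xi_0,\gamma)=O(|\gamma|^2+\rho R^3)=o(\rho|\gamma|).
\]
Consider a plane parallel to $\xi_0$ and $\gamma$. On its intersection with the
ball, the map $(f_1/2|\xi_0|,\ f_2/2|\gamma|)$ differs from an isometry by a
map with Lipschitz constant at most $1/4$. Hence it is bi-Lipschitz, and the
section of our set has area $O(T^2/(\rho|\gamma|))$. This gives $(b)$.

The same argument with $f_2=|\xi+\gamma|^2-|\xi|^2$ gives $(c)$.
\end{proof}

Now we split the counting function according to the energy scale. Let $w$ be an
even Schwartz function whose Fourier transform equals $1$ on $[-1/2,1/2]$ and
vanishes outside $[-1,1]$. Let $\Theta(u)=\int_{-\infty}^uw$. From now on $W$
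is a power of $2$ in $[\rho^{-2d},\rho^{3/2}]$, and
\[
N_W(E,t)=\operatorname{tr}\Theta\Big(\frac{E-L_t}{W}\Big),\qquad
D_W=N_W-N_{2W},\qquad\nu_W=W\rho^{d-2}.
\]
We have $\Theta(u)-\Theta(u/2)=\int\psi(\tau)e^{i\tau u}d\tau$, where $\psi$ is
smooth and is supported in $1/4\leq|\tau|\leq1$. By (9), up to a negligible
error, $D_W(E,t)=\sum_{\xi\in\Gamma+t}G_W(E,\xi)$ for $E\in I$, where
\begin{equation}
\begin{gathered}
G_W(E,\xi)=W\int\psi(W\tau)e^{i\tau(E-|\xi|^2)}a(\tau,\xi)\,d\tau,\\
a(\tau,\xi)=\big(e^{-i\tau(A(\xi)-|\xi|^2)}e_\xi,e_\xi\big).
\end{gathered}
\tag{10}
\end{equation}
Duhamel's formula gives
\begin{equation}
|\partial_\xi^\alpha a(\tau,\xi)|\leq(2R|\tau|)^{|\alpha|}.
\tag{11}
\end{equation}

Take an angle $\theta$ with
\begin{equation}
R^2\rho^{-1}\max(1,W^{1/2})\leq\theta\leq R^{-2}.
\tag{12}
\end{equation}
Let $\{v_k\}$ be a maximal $\theta/2$-separated set of unit vectors, and put
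\[
\mathcal K_k=\Big\{\omega\in\mathbb{R}^d:\
\frac{\rho}{20W}\leq|\omega|\leq\frac{20\rho}{W},\quad
\min_\pm\Big|\frac{\omega}{|\omega|}\pm v_k\Big|\leq3\theta\Big\}.
\]
The neighborhoods of radius $\theta\rho/W$ of the sets $\mathcal K_k$ have
bounded overlap.

\begin{lemma}
There are functions $D_{W,k}(E,t)$ on $\mathbb{R}\times F^\star$, bounded by a
power of $\rho$, with the following properties.

$(a)$ $D_{W,k}$ is a trigonometric polynomial in $t$ with frequencies in
$\Omega\cap\mathcal K_k$. Its Fourier transform in $E$ is supported in
$[-1/W,1/W]$.

$(b)$ For $E\in I$ the sum $\widetilde D_W=\sum_kD_{W,k}$ differs negligibly
from $D_W$.

$(c)$ If $W\leq\rho R$ and $h$ is admissible, then
\begin{equation}
\sum_k\int_{F^\star}|D_{W,k}(h(t),t)|^2dt\preceq\nu_W+\theta^{d-1}\nu_W^2 .
\tag{13}
\end{equation}
\end{lemma}

\begin{proof}
Choose smooth functions $0\leq\chi_k\leq1$ whose sum is $1$ for
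$\rho/2\leq|\xi|\leq2\rho$. We take $\chi_k$ supported in the set
$\rho/4\leq|\xi|\leq4\rho$, $|\xi/|\xi|-v_k|\leq\theta$, with
$\partial^\alpha\chi_k=O((\theta\rho)^{-|\alpha|})$. The Fourier coefficient of
the function $t\mapsto\sum_{\xi\in\Gamma+t}\chi_k(\xi)G_W(E,\xi)$ at
$\omega\in\Omega$ is
\[
W\int\psi(W\tau)e^{i\tau E}
\int e^{-i\tau|\xi|^2-i(\omega,\xi)}\chi_k(\xi)a(\tau,\xi)\,d\xi\,d\tau .
\]
If $\omega\notin\mathcal K_k$, then
$|\omega+2\tau\xi|\geq c\theta(|\omega|+\rho/W)$ on the support of the
integrand. By (11) and (12), each integration by parts in $\xi$ gains a factor
\[
C\Big(\frac{R}{\theta\rho}+\frac{W}{(\theta\rho)^2}\Big)
\Big(1+\frac{W|\omega|}{\rho}\Big)^{-1}
\leq\frac CR\Big(1+\frac{W|\omega|}{\rho}\Big)^{-1}.
\]
So the sum of the moduli of these coefficients is negligible. Let $D_{W,k}$ be
the remaining part of the Fourier series. Then $(a)$ is clear. By (7), the
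points outside the shell $\rho/2\leq|\xi|\leq2\rho$ contribute negligibly to
$D_W$, which gives $(b)$.

To prove $(c)$, use the sets $X_j$ of Lemma 3 with $T=RW$. Up to a negligible
term, $|D_{W,k}(h(t),t)|$ is at most a constant times the number of pairs
$(\xi,j)$ with $\xi\in(\Gamma+t)\cap X_j\cap\operatorname{supp}\chi_k$. By (7),
two such points $\xi$ differ by a vector $\gamma\in\Gamma$ of length
$O(\theta\rho)$. Each $\xi$ lies in $O(1)$ of the supports. So, up to a
negligible term, the left side of (13) is at most
\[
C\sum_{j,j'}\ \sum_{|\gamma|\leq C\theta\rho}\mu(X_j\cap(X_{j'}-\gamma)).
\]
By Lemma 3$(a)$ the terms with $|\gamma|<R^4$ give $\preceq\nu_W$. By Lemma
3$(b)$ the others give
$\preceq W^2\rho^{d-3}(\theta\rho)^{d-1}=\theta^{d-1}\nu_W^2$.
\end{proof}

In particular, the mean value of $D_W$ over $F^\star$ is negligible. If
$W\geq\rho R$, then $\mathcal K_k$ contains no point of $\Omega$, and $D_W$
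itself is negligible.

\begin{lemma}
There is a smooth function $\mathcal N(E)$ such that for $E\in I$
\begin{equation}
\mathcal N'(E)=\nu(E)(1+O(\rho^{-1/2}))
\tag{14}
\end{equation}
and, up to a negligible error,
\begin{equation}
N_W(E,t)=\mathcal N(E)+\sum_{W\leq W'<\rho R}D_{W'}(E,t).
\tag{15}
\end{equation}
\end{lemma}

\begin{proof}
Let $W_0$ be the largest power of $2$ not exceeding $\rho^{3/2}$, and put
\[
G(E,\xi)=\Big(\Theta\Big(\frac{E-A(\xi)}{W_0}\Big)e_\xi,e_\xi\Big),\qquad
\mathcal N(E)=\int G(E,\xi)\,d\xi .
\]
Apply (9) with $g=w$ and integrate in the energy from $-\rho^2$ to $E$. This
shows that $N_{W_0}$ differs negligibly from $\sum_{\xi\in\Gamma+t}G(E,\xi)$.
Multiplying $G$ by a smooth cutoff, equal to $1$ for $|\xi|\leq3\rho$ and to
$0$ for $|\xi|\geq4\rho$, changes the sum and the integral negligibly. On the
ball $|\xi|\leq4\rho$ we have
$\partial_\xi^\alpha G=O((\rho/W_0)^{|\alpha|})=O(\rho^{-|\alpha|/2})$. By the
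Poisson summation formula, $N_{W_0}-\mathcal N$ is negligible. This proves
(15).

For $q=0$ the derivative $\mathcal N'$ is the convolution of $\nu$ with
$W_0^{-1}w(\cdot/W_0)$, and (14) is clear. Adding $q$ changes $\partial_EG$ by
$O(W_0^{-2})$. Hence it changes $\mathcal N'$ by
$O(\rho^dW_0^{-2})=O(\rho^{d-3})$.
\end{proof}

\begin{theorem}
For every $\delta>0$, as $\rho\to\infty$,
\begin{equation}
\big\|N(\rho^2,\cdot)-\overline N(\rho^2)-P(\rho,\cdot)\big\|_{L_2(F^\star)}
=O\big(\rho^{\frac{d-2}2+\delta}\big).
\tag{16}
\end{equation}
\end{theorem}

\begin{proof}
Let $E\in I$, and let $W_*$ be the least power of $2$ that is at least
$\rho^{-2d}$. Up to a negligible term, $|N-N_{W_*}|$ is at most a constant
times the number of eigenvalues within distance $RW_*$ of $E$. This number is
$O(\rho^d)$. By (9) and Lemma 3$(a)$ its mean value is $\preceq\rho^{-d-2}$.
Hence $\|N-N_{W_*}\|_{L_2}\preceq\rho^{-1}$. Averaging (15), we also get
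\begin{equation}
\overline N(E)=\mathcal N(E)+o(1),\qquad E\in I.
\tag{17}
\end{equation}
The same holds for $q=0$. Mark the objects of this case by the superscript $0$.
Since $\varepsilon$ is arbitrary and (15) has $O(\log\rho)$ terms, it suffices
to show that
\begin{equation}
\|D_W(E,\cdot)-D_W^0(E,\cdot)\|_{L_2}^2\preceq\rho^{d-2},
\qquad W_*\leq W<\rho R .
\tag{18}
\end{equation}

Case 1: $W\leq1$. Take $\theta=R^2/\rho$ and $h\equiv E$ in Lemma 4. By
Parseval's equality and the bounded overlap of the sets $\mathcal K_k$,
\[
\|D_W\|_{L_2}^2\preceq\nu_W+\rho^{1-d}\nu_W^2\preceq\rho^{d-2}.
\]
The same bound holds for $D_W^0$.

Case 2: $W>1$. We expand $a$ in the Dyson series
\[
a(\tau,\xi)=1+\sum_{m\geq1}(-i\tau)^m\sum_{\gamma_0,\dots,\gamma_m}
\ \prod_{j=1}^mq_{\gamma_{j-1}-\gamma_j}
\int e^{-i\tau(2(\xi,z)+\zeta)}\,ds .
\]
Here $\gamma_0=\gamma_m=0$ and $|\gamma_j|\leq R$. The point
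$s=(s_0,\dots,s_m)$ runs over the simplex $s_j\geq0$, $\sum s_j=1$, of measure
$1/m!$, and $z=\sum s_j\gamma_j$, $\zeta=\sum s_j|\gamma_j|^2$.

Substitute this into (10) and compute the Fourier transform in $\xi$. To
justify the computation, insert $e^{-\eta|\xi|^2}$ and let $\eta\to0$. The
integrals in $\xi$ are Gaussian. We find that the Fourier coefficient of
$\sum_\xi(G_W-G_W^0)$ at $\omega$ is
\begin{equation}
W\int\psi(W\tau)\Big(\frac{\pi}{i\tau}\Big)^{d/2}
e^{i\tau E+i|\omega|^2/4\tau}\,b(\tau,\omega)\,d\tau .
\tag{19}
\end{equation}
The function $b$ is the above sum over $m\geq1$, with the exponential replaced
by $e^{i(\omega,z)+i\tau(|z|^2-\zeta)}$. Since $\sum|q_\gamma|<\infty$, for
$|\tau|\leq1$ we have $|b|\leq C|\tau|$ and $|\partial_\tau b|\leq CR^2$.

So the amplitude in (19) has maximum and total variation $O(R^2W^{d/2})$. The
second derivative of the phase is at least $c|\omega|^2W^3$ in modulus. By van
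der Corput's lemma, (19) is $O(R^2W^{(d-3)/2}|\omega|^{-1})$. By Lemma 4, only
the $O((\rho/W)^d)$ frequencies with $\rho/(20W)\leq|\omega|\leq20\rho/W$ have
to be taken into account. The sum of the squares of their coefficients is
$O(R^4\rho^{d-2}/W)$. This proves (18).
\end{proof}

\section{Asymptotic Formulas for the Band Functions}

In this section and the next, $b_d\rho^d=n$. Counting lattice points in balls
and using the min-max principle, we get
\begin{equation}
\Lambda_n(t)=\rho^2+O(\rho),\qquad E_n=\rho^2+O(1).
\tag{20}
\end{equation}
The coefficients in (2) are $O(r^{(d-1)/2}|\omega|^{-(d+1)/2})$, and their
derivatives in $r$ are $O(r^{(d-1)/2}|\omega|^{-(d-1)/2})$. Hence, for large
$r$ and $|r-r'|\leq1$,
\begin{equation}
\|P(r,\cdot)\|_{L_2}^2\leq Cr^{d-1},\qquad
\|P(r,\cdot)-P(r',\cdot)\|_{L_2}^2\leq Cr^{d-1}|r-r'| .
\tag{21}
\end{equation}

\begin{theorem}
For every large $n$, formula (3) holds for all $t$ outside a set of measure
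$O(\rho^{-1/12})$.
\end{theorem}

\begin{proof}
Put $\kappa=1/12$, $\nu=\nu(\rho^2)$, $Z=\rho^{(3-d)/2}$ and
$X=\rho^{(d-1)/2}$. Then $\nu Z$ is a constant multiple of $X$. For
$|E-E_n|\leq Z\rho^\kappa$ consider
\[
r(E,t)=N(E,t)-n-\nu(E-E_n)-P(\rho,t).
\]
For these $E$ we have $|\sqrt E-\rho|\leq C\rho^{\kappa-1/2}$. By (14), (16),
(17) and (21),
\[
\|r(E,\cdot)\|_{L_2}\leq CX\rho^{\kappa/2-1/4}.
\]
Apply Chebyshev's inequality at the points $E=E_n+jZ\rho^{-\kappa}$,
$|j|\leq\rho^{2\kappa}$. Outside a set of measure
$O(\rho^{5\kappa-1/2})=O(\rho^{-\kappa})$ we have
$|r(E,t)|\leq X\rho^{-\kappa}$ at all these points. By (21), outside another
set of measure $O(\rho^{-\kappa})$ we have $|P(\rho,t)|\leq X\rho^{\kappa/2}$.

For the remaining $t$ there are two of these points, $E^-$ and $E^+$, within
distance $O(Z\rho^{-\kappa})$ of $E_n-P(\rho,t)/\nu$, such that
$N(E^-,t)<n\leq N(E^+,t)$. This means that $E^-<\Lambda_n(t)\leq E^+$.
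\end{proof}

\begin{remark}
Parnovski and Sobolev [13] proved that, for any lattice and large $r$,
$\|P(r,\cdot)\|_{L_1}\geq cr^{(d-1)/2-\delta}$. Here $\delta=0$ if
$d\not\equiv1\pmod4$, and $\delta>0$ is arbitrary otherwise. With (21) this
gives $|P(\rho,t)|\geq c'\rho^{(d-1)/2-\delta}$ on a set of measure at least
$c'\rho^{-2\delta}$. On this set the second term of (3) exceeds the remainder
by a power of $\rho$.

By (16) the same bound shows that $N(\rho^2,\cdot)$ oscillates by at least
$c'\rho^{(d-1)/2-\delta}$. So $\rho^2$ belongs to at least that many bands. In
particular, we recover the Bethe--Sommerfeld conjecture for smooth $q$.
\end{remark}

Formula (3) locates $\Lambda_n$ only to within a window that contains many
eigenvalues. The next theorem reduces the window to $\rho^\delta$ mean
distances.

\begin{theorem}
For every $\delta>0$ there is $\kappa>0$ with the following property. For every
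large $n$ there is a $\Gamma$-periodic function $h_n$, with values in $I$ and
Lipschitz constant at most $\rho^{1-\kappa}$, such that (4) holds outside a set
of measure at most $\rho^{-\kappa}$.
\end{theorem}

\begin{proof}
We may assume that $\delta\leq1/4$. Put $\alpha=\delta/(2d)$ and
$\theta=\rho^{-\alpha}$, and let $J$ be the least integer that is at least
$2d/\alpha$. For $0\leq j\leq J$ define
\[
V_j=\max\big(\rho R\,\theta^{j/2},\ \rho^{2-d+\delta/2}\big),\qquad
\sigma_j=\theta^{4^{-j}/2}.
\]
Then $V_J=\rho^{2-d+\delta/2}$, $\sigma_{j+1}=\sigma_j^{1/4}$ and
$\theta^{1/2}\leq\sigma_j\leq\sigma_J$. We choose $\varepsilon$ so small that
each of the finitely many powers of $R$ occurring below, including those hidden
in $\preceq$, is at most $\sigma_J^{-1/2}$. For $V_J\leq W<\rho R$, condition
(12) holds and $\theta^{d-1}\nu_W\geq1$. We use the functions $D_{W,k}$ and
$\widetilde D_W$ of Lemma 4 with this $\theta$.

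For $\ell>0$ introduce the box
\[
Q_\ell(t)=\{(E,t'):|E-\Lambda_n(t)|\leq\ell,\ |t'-t|\leq\ell/\rho\}.
\]
We say that $t$ is $(W,\sigma)$-\emph{regular} if
\begin{equation}
|\widetilde D_W|+W|\partial_E\widetilde D_W|
+\frac W\rho|\nabla_t\widetilde D_W|\leq\sigma\nu_W
\quad\text{on }Q_{R^2W}(t).
\tag{22}
\end{equation}
Let $B_j$ be the set of $t$ that are $(W,\sigma_j)$-regular for all $W$ with
$V_j\leq W<\rho R$. Since $V_0=\rho R$, we have $B_0=F^\star$.

In Estimation 1 we show that, if $B_j$ is not empty, there is an admissible
function $h=\rho^2+O(\rho)$ such that
\begin{equation}
\operatorname{Lip}h\leq R\sigma_j\rho,\qquad
|\Lambda_n-h|\leq CRV_j\ \text{ on }B_j .
\tag{23}
\end{equation}
In Estimation 2 we deduce from (23) that
\begin{equation}
\mu(B_j\setminus B_{j+1})\leq\sigma_{j+1}.
\tag{24}
\end{equation}
By induction, $\mu(F^\star\setminus B_J)\leq J\sigma_J$. The theorem follows
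from (23) for $j=J$.
\end{proof}

\medskip
ESTIMATION 1. Here we prove (23). Let $W$ be the least power of $2$ that is at
least $V_j$. First we show that for each $t$ there is $E$ such that
\begin{equation}
|E-\Lambda_n(t)|\leq2RW,\qquad|N_W(E,t)-n|\leq1 .
\tag{25}
\end{equation}
Take a Schwartz function $p\geq0$ with integral $1$ and with Fourier transform
supported in $[-1/2,1/2]$. Put $p_W=W^{-1}p(\cdot/W)$. For convolution in $E$
we have $p_W*N=p_W*N_W$.

The function $N$ is at most $n-1$ to the left of $\Lambda_n(t)$ and at least
$n$ to the right of it. Both $N$ and $N_W$ grow polynomially, and $p$ decays
rapidly. So $p_W*N_W$ is at most $n-1+o(1)$ at $\Lambda_n(t)-RW$, and at least
$n-o(1)$ at $\Lambda_n(t)+RW$. Consequently, within distance $2RW$ of
$\Lambda_n(t)$, the continuous function $N_W$ takes a value at most $n$ and a
value at least $n-1$. This gives (25).

Now let $t,t'\in B_j$, let $E,E'$ be the corresponding numbers in (25), and put
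$r=|E-E'|+\rho|t-t'|$. By (15),
\[
\mathcal N(E)-\mathcal N(E')=\sum_{W\leq W'<\rho R}
\big(\widetilde D_{W'}(E',t')-\widetilde D_{W'}(E,t)\big)+O(1).
\]
Each term of the sum is at most $2\sigma_jr\rho^{d-2}$ in modulus. For
$W'\leq r$ this follows from the bound on the values in (22), used at $t$ and
at $t'$. For $W'>r$ both points lie in $Q_{R^2W'}(t)$, and we use the bound on
the derivatives. There are $O(\log\rho)$ terms. By (14),
\[
|E-E'|\leq C\sigma_jr\log\rho+C\rho^{2-d}.
\]
Since $\sigma_j\log\rho\to0$, we conclude that
\[
|\Lambda_n(t)-\Lambda_n(t')|\leq R\sigma_j\rho|t-t'|+CRV_j,
\qquad t,t'\in B_j .
\]
It follows that the function
\[
h(t)=\inf_{t'\in B_j}
\big(\Lambda_n(t')+R\sigma_j\rho\operatorname{dist}_{F^\star}(t,t')\big)
\]
satisfies (23). By (20) it is $\rho^2+O(\rho)$, and so it is admissible.

\medskip
ESTIMATION 2. Here we prove (24). Let $h$ satisfy (23), let
$V_{j+1}\leq W<V_j$, and put
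\[
\ell=\frac{W}{\theta\rho},\qquad T=\frac{R^4\sigma_jW}{\theta},\qquad
\mathcal U=\{(E,t):t\in F^\star,\ |E-h(t)|\leq T\}.
\]
We have $V_j\leq W\theta^{-1/2}\leq\sigma_jW/\theta$. By (23),
\begin{equation}
Q_{R^3W}(t)\subset\mathcal U\ \text{ (modulo $\Gamma$) for }t\in B_j .
\tag{26}
\end{equation}

We first estimate $\widetilde D_W$ in $L_2(\mathcal U)$. Take a Schwartz
function $\beta$ on $\mathbb{R}^d$ with $\beta(0)\neq0$ and with Fourier
transform supported in the unit ball. For fixed $E$ and $t_0$, the Fourier
transform of $\beta((t-t_0)/\ell)D_{W,k}(E,t)$ is supported within distance
$1/\ell=\theta\rho/W$ of $\mathcal K_k$. These supports have bounded overlap.
By Plancherel's theorem,
\[
\int_{\mathbb{R}^d}\Big|\beta\Big(\frac{t-t_0}\ell\Big)\Big|^2
|\widetilde D_W(E,t)|^2dt
\leq C\sum_k\int_{\mathbb{R}^d}\Big|\beta\Big(\frac{t-t_0}\ell\Big)\Big|^2
|D_{W,k}(E,t)|^2dt .
\]
Multiply by $\ell^{-d}$ and integrate over $|E-h(t_0)|\leq2T$ and
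$t_0\in F^\star$. If $|t-t_0|\leq R\ell$, then $|h(t)-h(t_0)|\leq T$. The
region $|t-t_0|>R\ell$ contributes negligibly. Hence, up to a negligible term,
\[
\int_{\mathcal U}|\widetilde D_W|^2\leq C\int_{-3T}^{3T}
\sum_k\int_{F^\star}|D_{W,k}(h(t)+s,t)|^2dt\,ds .
\]
The functions $h+s$ are admissible, because $T\leq\rho^{3/2}$. By (13) and the
inequality $\theta^{d-1}\nu_W\geq1$,
\begin{equation}
\int_{\mathcal U}|\widetilde D_W|^2\preceq T\theta^{d-1}\nu_W^2
\preceq\sigma_j\theta^{d-2}W\nu_W^2\leq\sigma_jW\nu_W^2 .
\tag{27}
\end{equation}
The last step uses $d\geq2$.

Now we pass to (22). The function $\widetilde D_W$ is bounded by a power of
$\rho$. Its Fourier transform in $(E,t)$ is supported in the set
$|\tau|\leq1/W$, $|\omega|\leq20\rho/W$. So $\widetilde D_W$ equals its
convolution with a fixed Schwartz kernel, rescaled by $W$ in $E$ and by
$W/\rho$ in $t$. By the Cauchy--Schwarz inequality, the left side of (22) on
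$Q_{R^2W}(t)$ is at most $C\mathcal M(t)^{1/2}$ plus a negligible term, where
\[
\mathcal M(t)=\frac1W\Big(\frac\rho W\Big)^d
\int_{Q_{R^3W}(t)}|\widetilde D_W|^2 .
\]
By (26), (27) and Fubini's theorem,
$\int_{B_j}\mathcal M(t)\,dt\preceq\sigma_j\nu_W^2$. Hence the points of $B_j$
that are not $(W,\sigma_{j+1})$-regular have measure
$\preceq\sigma_j/\sigma_{j+1}^2=\sigma_{j+1}^2$.

We sum over the $O(\log\rho)$ values of $W$ in $[V_{j+1},V_j)$. For
$W\geq V_j$ the points of $B_j$ are already $(W,\sigma_{j+1})$-regular, since
$\sigma_j\leq\sigma_{j+1}$. This proves (24). $\diamondsuit$

\section{Simple Sets and Bloch Functions of a Band}

We call $\xi$ \emph{non-resonant} if
\begin{equation}
\big||\xi+\gamma|^2-|\xi|^2\big|>\rho^{1/2}\quad
\text{for all }\gamma\in\Gamma,\ 0<|\gamma|\leq R^2 .
\tag{28}
\end{equation}
In this case $A(\xi)$ has exactly one eigenvalue within distance
$\frac12\rho^{1/2}$ of $|\xi|^2$. We denote it by $\lambda(\xi)$ and its
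normalized eigenvector by $\varphi_\xi$. Both are given by the
Rayleigh--Schr\"odinger series, which converge geometrically with ratio
$O(\rho^{-1/2})$. Since $q_0=0$,
\begin{equation}
\lambda(\xi)=|\xi|^2+O(\rho^{-1/2}),\qquad
\|\varphi_\xi-e_\xi\|=O(\rho^{-1/2}).
\tag{29}
\end{equation}
The partial sums of these series give non-resonance formulas of arbitrary
order, as in [16]. We fix $\varepsilon$ so small that the powers of $R$ hidden
in $\preceq$ below are at most $\rho^{1/8}$.

\begin{theorem}
There is $\kappa>0$ such that the following holds for each $M$ and every
sufficiently large $n$. For $t$ outside a set of measure $O(\rho^{-\kappa})$,
the eigenvalue $\Lambda_n(t)$ is simple, and there is a non-resonant
$\xi\in\Gamma+t$ such that, for a suitable choice of phase,
\begin{equation}
|\Lambda_n(t)-\lambda(\xi)|\leq\rho^{-M},\qquad
\|\Psi_{n,t}-\varphi_\xi\|\leq\rho^{-M}.
\tag{30}
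\end{equation}
Moreover, formulas (5) hold.
\end{theorem}

\begin{proof}
We may assume that $M\geq2d+1$. Let $h$ be the function of Theorem 3 for
$\delta=1/4$, and put $T=\rho^{2-d+1/4}$ and $\eta=\rho^{-M}$. The
\emph{simple set} of the $n$-th band consists of those $t$ that satisfy three
conditions:

(i) $|\Lambda_n(t)-h(t)|\leq T$.

(ii) If $\xi\in\Gamma+t$ and $|\lambda_j(\xi)-h(t)|\leq2T$ for some $j$, then
$\xi$ is non-resonant.

(iii) If $\xi,\xi'\in\Gamma+t$, $|\xi|,|\xi'|\leq2\rho$ and $|\xi-\xi'|>R^2$,
then $|\lambda_j(\xi)-\lambda_{j'}(\xi')|>4\eta$ for all $j,j'$.

By Theorem 3, condition (i) fails on a set whose measure is at most a negative
power of $\rho$. By Lemma 3$(c)$, condition (ii) fails on a set of measure
$\preceq T\rho^{d-5/2}=\rho^{-1/4}$. For $|\gamma|>R^2$, by (7), the function
$\lambda_{j'}(\xi+\gamma)-\lambda_j(\xi)$ increases in the direction of
$\gamma$ at rate at least $|\gamma|$. Summing over the $O(\rho^d)$ possible
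vectors $\gamma$, we see that (iii) fails on a set of measure
$\preceq\eta\rho^{2d-1}\leq\rho^{-2}$. So the complement of the simple set has
measure $O(\rho^{-\kappa})$.

Fix $t$ in the simple set. Let $\eta'$ be $\eta$ or $\eta/10$, and let $\Phi$
be a unit vector in the spectral subspace of $L_t$ for the interval
$[\Lambda_n-\eta',\Lambda_n+\eta']$. Choose $y\in\Gamma+t$ at which
$|(\Phi,e_y)|$ is largest. We claim that
\begin{equation}
\big||y|^2-\Lambda_n\big|\leq C,\qquad
\min_j|\lambda_j(y)-\Lambda_n|\leq2\eta' .
\tag{31}
\end{equation}
Since $\|(-\Delta-\Lambda_n)\Phi\|\leq C$, most of the norm of $\Phi$ is
carried by momenta of length at most $2\rho$. Hence
$|(\Phi,e_y)|\geq c\rho^{-d/2}$. The coefficient of $(L_t-\Lambda_n)\Phi$ at
$e_y$ gives
\[
\big||y|^2-\Lambda_n\big|\,|(\Phi,e_y)|
\leq|(\Phi,e_y)|\sum_\gamma|q_\gamma|+\eta',
\]
which proves the first inequality. Next take a smooth bump $f$, equal to $1$
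within distance $\eta'$ of $\Lambda_n$ and to $0$ beyond distance $2\eta'$.
Then $\|f(L_t)e_y\|\geq|(\Phi,e_y)|$. By (8), $f(A(y))\neq0$, which proves the
second inequality.

Apply (31) to $\Phi=\Psi_{n,t}$ with $\eta'=\eta/10$, and call the resulting
point $\xi$. By (i) and (ii) it is non-resonant. The eigenvalue of $A(\xi)$
found in (31) is at a bounded distance from $|\xi|^2$, so it is $\lambda(\xi)$.
Thus $|\lambda(\xi)-\Lambda_n|\leq\eta/5$.

Suppose that the spectral subspace for $\eta'=\eta$ has dimension at least $2$.
Then it contains a unit vector $\Phi$ orthogonal to $e_\xi$, and (31) gives a
point $y\neq\xi$. Since $||y|^2-|\xi|^2|\leq C$, condition (28) forces
$|y-\xi|>R^2$. The second inequality in (31) then contradicts (iii). Hence
$\Lambda_n$ is simple, and no other eigenvalue of $L_t$ lies within distance
$\eta$ of it.

Now use (8) with a bump $f$ equal to $1$ within distance $\eta/2$ of
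$\Lambda_n$ and to $0$ beyond distance $\eta$. We have
\[
f(L_t)e_\xi=(e_\xi,\Psi_{n,t})\Psi_{n,t},\qquad
f(A(\xi))e_\xi=(e_\xi,\varphi_\xi)\varphi_\xi .
\]
By (29), $\Psi_{n,t}-\varphi_\xi$ is negligible for a suitable phase. This
proves (30), and with (29) it gives the formulas for $\Lambda_n$ and
$\Psi_{n,t}$ in (5).

Finally, for a simple eigenvalue,
$\nabla\Lambda_n=2(-i\nabla\Psi_{n,t},\Psi_{n,t})$. The gradients of
$\Psi_{n,t}$ and $\varphi_\xi$ have norm $O(\rho)$. So, up to a negligible
error, this expression equals
$2(-i\nabla\varphi_\xi,\varphi_\xi)=2\xi+O(R\rho^{-1})$.
\end{proof}

\begin{theorem}
Estimate (6) holds for every $M$.
\end{theorem}

\begin{proof}
We keep the notation of the last proof. Put $s=C_1T/\rho$, where $C_1$ is a
large constant. Choose $t$ in the simple set such that (i) also holds at the
$2d$ points $t+sv$, where $\pm v$ is a coordinate unit vector. This is possible
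because the excluded sets have measure $o(1)$. Let $\xi$ be as in Theorem 4,
and choose $v$ among these vectors so that $(\xi,v)\geq\rho/(2d)$.

Since $sR^2=o(1)$, condition (28) holds at $\xi+uv$, $0\leq u\leq s$, with
$\rho^{1/2}-1$ on the right side. So $\lambda(\xi+uv)$ is defined and
continuous in $u$, and (29) holds for it. By (8) and (29), it lies within
distance $\eta$ of the spectrum of $L_{t+uv}$.

By (7), if $C_1$ is large enough, then $\lambda(\xi+sv)\geq\lambda(\xi)+4T$. On
the other hand, (i) and Theorem 3 give
$\Lambda_n(t+sv)\leq\Lambda_n(t)+3T$. Thus the continuous function
\[
u\mapsto\lambda(\xi+uv)-\Lambda_n(t+uv)
\]
is at most $\eta$ at $u=0$ and at least $T-\eta$ at $u=s$. At some $u$ it
equals $2\eta$. For this $u$ the operator $L_{t+uv}$ has an eigenvalue in
$[\Lambda_n+\eta,\Lambda_n+3\eta]$. Therefore
$\Lambda_{n+1}(t+uv)-\Lambda_n(t+uv)\leq3\rho^{-M}$. Since $M$ is arbitrary,
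(6) follows.
\end{proof}

\begin{remark}
By (4) and (5), a high band function has slope $2\rho(1+o(1))$ at most points,
and yet at most points it is within $\rho^{2-d+\delta}$ of a function of slope
$o(\rho)$. The passage from one plane wave to the next is responsible for both
facts, and it is what produces the small distances in (6).
\end{remark}

\end{document}
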